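\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}{Problem}
\renewcommand{\theprob}{\Alph{prob}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\D{\mathbb{D}}
\def\cV{\mathcal{V}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\n{\mathfrak{n}}
\def\Ct{\widetilde{\mathbb{C}}}
\def\Ft{\widetilde{F}}
\def\bw{\bar{w}}
\def\bz{\bar{z}}
\def\bK{\bar{K}}
\def\bL{\bar{L}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Rest}{Rest}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{A short proof of the classification of differential symmetry breaking operators for a vector bundle of rank 3 on $S^3$}
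\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
P\'erez-Vald\'es determined the conformally covariant differential operators from a vector bundle $\cV^3_\lambda$ of rank $3$ on $S^3$ to a line bundle $\cL_{m,\nu}$ on $S^2$, for $m\neq0$. We give a short proof of the classification and of the explicit formulas. For $|m|>1$, the conditions on the parameters and the uniqueness are read off from a single monomial of the symbol. The operators come from three elementary generating series, followed by a power of $\partial/\partial\bz$ or $\partial/\partial z$.
\end{abstract}

\tableofcontents

\section{Introduction}
Branching problems ask how a representation $\Pi$ of a Lie group $G$ behaves when restricted to a subgroup $G'$. The last stage of T.~Kobayashi's ABC program \cite{K15} calls for explicit $G'$-maps from $\Pi$ to representations of $G'$, known as \textbf{symmetry breaking operators}. For principal series, the differential ones correspond to singular vectors in generalized Verma modules, and the F-method \cite{K13,KP16} describes these vectors by differential equations. For the conformal spheres $S^n\supset S^{n-1}$, the operators on functions were found by Juhl \cite{Juhl} (see also \cite{KOSS}), and those on differential forms by Kobayashi--Kubo--Pevzner \cite{KKP} and Fischmann--Juhl--Somberg \cite{FJS}.

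This paper concerns $(G,G')=(SO_0(4,1),SO_0(3,1))$ and the space
\begin{equation}\label{space}
\Diff_{G'}\bigl(C^\infty(S^3,\cV^3_\lambda),\,C^\infty(S^2,\cL_{m,\nu})\bigr)
\end{equation}
of $G'$-intertwining differential operators. The bundles are defined in Section \ref{sec-setting}.

\begin{prob}
Find the dimension of \eqref{space} for every $\lambda,\nu\in\C$ and $m\in\Z\setminus\{0\}$.
\end{prob}

\begin{prob}
Write down a basis of \eqref{space}.
\end{prob}

Both problems were solved by P\'erez-Vald\'es \cite{PV1}. That proof reduces them to six ordinary differential equations for three polynomials, and finds two expressions for one of the polynomials in terms of Gegenbauer polynomials. Its main part \cite[Sec.~7.2]{PV1} decides when the two expressions agree. This takes an induction on the highest coefficients, a computation of the three lowest ones, and a case analysis according to order, parity and special values of $\lambda$. The sequels \cite{PV2,PV3} treat rank $2N+1$, for $|m|=N$ and $|m|>N$ respectively, by solving the corresponding systems of ordinary differential equations. We know of no other proof.

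Our aim is a proof in which this comparison does not arise. The only result we quote is the general duality between differential operators and vectors in generalized Verma modules (Theorem \ref{duality}).

We write $\N=\{0,1,2,\dots\}$, $[x]$ for the floor of $x$, and $(\mu)_n=\mu(\mu+1)\cdots(\mu+n-1)$.

\subsection{Main results}
The first theorem answers Problem A.

\begin{thm}[{\cite[Thm.~1.2]{PV1}}]\label{main1}
For $\lambda,\nu\in\C$ and $m\in\Z\setminus\{0\}$, the following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] The space \eqref{space} is non-zero.
\item[\textup{(ii)}] The space \eqref{space} has dimension one.
\item[\textup{(iii)}] Either $|m|=1$ and $\nu-\lambda\in\N$, or $|m|>1$, $\lambda\in\Z_{\leq1-|m|}$ and $\nu\in\{0,1,2\}$.
\end{enumerate}
\end{thm}

We express the operators in the flat coordinates $\R^3\supset\R^2=\{x_3=0\}$, with $z=x_1+ix_2$. The fibre of $\cV^3_\lambda$ is $\C^3$, with the basis
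\[
u_0=e_1-ie_2,\qquad u_1=-e_3,\qquad u_2=-e_1-ie_2
\]
and the dual basis $u_j^\vee$. (These are the vectors $u_1,u_2,u_3$ of \cite{PV1}, under the identification in Section~9 there.) For $\mu\in\C$ and $\ell\in\N$ put
\begin{equation}\label{defJ}
J^\mu_\ell(x,t)=\sum_{k=0}^{[\ell/2]}\frac{\Gamma(\mu+\ell-k)}{\Gamma\bigl(\mu+[\frac{\ell+1}{2}]\bigr)}\,\frac{x^k(2t)^{\ell-2k}}{k!\,(\ell-2k)!},
\end{equation}
and put $J^\mu_\ell=0$ for $\ell<0$. This is the renormalized Gegenbauer polynomial written $(I_\ell\widetilde C^\mu_\ell)(-x,t)$ in \cite{KKP,PV1}. It is polynomial in $\mu$. For $\ell\geq 0$ it is never zero, because the quotient of Gamma functions equals $1$ at $k=[\ell/2]$. Juhl's operator is
\[
\Ct_{\lambda,\nu}=\Rest_{x_3=0}\circ J^{\lambda-1}_{\nu-\lambda}(4\partial_z\partial_{\bz},\partial_{x_3}).
\]
Let $\gamma(\mu,\ell)$ be $1$ for odd $\ell$ and $\mu+\frac\ell2$ for even $\ell$. For parameters as in (iii) with $m>1$, set
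\[
A=(-1)^\nu\Bigl(\lambda+\Bigl[\frac{-\lambda-m}{2}\Bigr]\Bigr)^{1-\nu},\quad
B=-2\gamma(\lambda-1,\nu-\lambda-m),\quad
C=m(\nu-1)+\lambda-2 .
\]
The second theorem answers Problem B.

\begin{thm}[{\cite[Thm.~1.4]{PV1}}]\label{main2}
Under condition \textup{(iii)}, the space \eqref{space} is spanned by the following operator $\D^m_{\lambda,\nu}$.
\begin{itemize}
\item If $m\geq1$ and $\nu-\lambda=m-1$,
\begin{equation}\label{op0}
\D^m_{\lambda,\nu}=\Rest_{x_3=0}\circ\,\partial_{\bz}^{m-1}\otimes u_0^\vee .
\end{equation}
\item If $m=1$ and $\nu-\lambda\geq1$,
\begin{multline}\label{op1}
\D^1_{\lambda,\nu}=\Bigl(\lambda+\Bigl[\frac{\nu-\lambda-1}{2}\Bigr]\Bigr)\Ct_{\lambda+1,\nu+1}\otimes u_0^\vee\\
+2\gamma(\lambda-1,\nu-\lambda)\,\Ct_{\lambda+1,\nu}\,\partial_{\bz}\otimes u_1^\vee
+4\,\Ct_{\lambda+1,\nu-1}\,\partial_{\bz}^2\otimes u_2^\vee .
\end{multline}
\item If $m>1$ and $\nu-\lambda\geq m$,
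\begin{multline}\label{op2}
\D^m_{\lambda,\nu}=2^{2\nu-1}AB\,\Ct_{\lambda+1,2-\nu-m}\,\partial_z^\nu\partial_{\bz}^{m+\nu-1}\otimes u_0^\vee\\
+\bigl(B\,\Ct_{\lambda+1,\nu-m}\,\partial_{x_3}-C\,\Ct_{\lambda,\nu-m}\bigr)\partial_{\bz}^m\otimes u_1^\vee
+2B\,\Ct_{\lambda+1,\nu-m}\,\partial_{\bz}^{m+1}\otimes u_2^\vee .
\end{multline}
\item If $m\leq-1$, take $\D^{|m|}_{\lambda,\nu}$, exchange $\partial_z$ and $\partial_{\bz}$, and replace $(u_0^\vee,u_1^\vee,u_2^\vee)$ by $(u_2^\vee,-u_1^\vee,u_0^\vee)$.
\end{itemize}
\end{thm}

The proof uses coordinates adapted to $\mathfrak g'\simeq\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. For $m>1$, the equations leave only one possibility for the term with the most normal derivatives. This gives the necessity of (iii) and the uniqueness at once. The same term suggests building the operator as a composition
\begin{equation}\label{factor}
C^\infty(S^3,\cV^3_\lambda)\longrightarrow C^\infty(S^2,\cL_{1-\nu,\,1-m})
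\xrightarrow{\ \partial_{\bz}^{m+\nu-1}\ }C^\infty(S^2,\cL_{m,\nu}).
\end{equation}
Since $1-\nu\in\{1,0,-1\}$, three families of operators suffice for all $m$. Each family has an elementary generating series, on which the equations are checked for all orders together. The case $m=1$ is the first family, and its uniqueness takes one further paragraph.

\begin{rem}
Several ingredients have earlier sources. Section \ref{sec-step1} is the usual computation of the F-method (cf.\ \cite{KKP,PV1}), written in complex coordinates, and the symmetry $m\leftrightarrow-m$ is that of \cite[Sec.~8]{PV1}. The filtration by normal order underlies the branching laws for Verma modules in \cite{K12,KOSS}. Factorizations through an operator on the smaller sphere occur in \cite{Juhl,KKP}, and the covariance of the second arrow in \eqref{factor} is the classical lemma of Bol. The family with $1-\nu=0$ corresponds to the operators from $1$-forms to functions in \cite{FJS,KKP}. Generating series of symmetry breaking operators were studied for Rankin--Cohen brackets in \cite{KP23}. Our contribution is to use the leading term and \eqref{factor} to prove the classification.
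\end{rem}

\section{Principal series representations and the F-method}\label{sec-setting}
Let $G=SO_0(4,1)$ preserve $x_0^2+\dots+x_3^2-x_4^2$, and let $G'$ be the stabilizer of $e_3$. Gothic letters denote complexified Lie algebras. With matrix units indexed by $0,\dots,4$, put
\[
H=E_{04}+E_{40},\qquad N_r^\pm=E_{r0}-E_{0r}\mp(E_{r4}+E_{4r}),\qquad X_{rs}=E_{sr}-E_{rs}
\]
for $1\leq r,s\leq3$. The $N_r^\pm$ span abelian subalgebras $\n_\pm$, and
\begin{equation}\label{brackets}
\begin{gathered}
{[H,N_r^\pm]}=\pm N_r^\pm,\qquad [N_r^+,N_s^-]=2X_{rs}-2\delta_{rs}H,\\
{[X_{rs},N_{s'}^-]}=\delta_{rs'}N_s^--\delta_{ss'}N_r^- .
\end{gathered}
\end{equation}
The parabolic subgroups $P=SO(3)\,e^{\R H}N_+$ and $P'=P\cap G'=SO(2)\,e^{\R H}N'_+$ satisfy $G/P\simeq S^3$ and $G'/P'\simeq S^2$. The group $P'$ is connected, and $\mathfrak p'$ is spanned by $X_{12},H,N_1^+,N_2^+$.

Let $V_\lambda$ be $\C^3$, with $SO(3)$ acting naturally, $H$ by $\lambda$, and $N_+$ trivially. Let $\tau_{m,\nu}$ be the character of $P'$, trivial on $N_+'$, with differential $X_{12}\mapsto im$, $H\mapsto\nu$. The associated bundles are $\cV^3_\lambda$ and $\cL_{m,\nu}$. Thus a section of $\cV^3_\lambda$ is a map $f:G\to V_\lambda$ with $f(gp)=p^{-1}f(g)$. Its flat picture is $x\mapsto f(\exp\sum x_rN_r^-)$, and likewise for $\cL_{m,\nu}$.

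Put $\cM_\lambda=U(\mathfrak g)\otimes_{U(\mathfrak p)}V_\lambda^\vee$, and let $dR$ denote differentiation on the right. In this setting the duality theorem reads as follows.

\begin{thm}[{\cite[Thm.~2.9]{KP16}}]\label{duality}
To $\psi=\sum Y_\alpha\otimes v_\alpha\in\cM_\lambda$ attach the operator $D_\psi f=\sum\langle v_\alpha,dR(Y_\alpha)f\rangle|_{G'}$. Then $\psi\mapsto D_\psi$ is a linear isomorphism from the subspace of $\cM_\lambda$ on which $P'$ acts by $\tau_{m,\nu}^{-1}$ onto \eqref{space}.
\end{thm}

Writing $\zeta_r=N_r^-$, we identify $\cM_\lambda$ with the space of linear maps $\psi:\C^3\to\C[\zeta_1,\zeta_2,\zeta_3]$. We record $\psi$ as the triple $(\psi_0,\psi_1,\psi_2)$, where $\psi_j=\psi(u_j)$, and use the independent variables
\[
w=\zeta_1+i\zeta_2,\qquad\bw=\zeta_1-i\zeta_2,\qquad t=\zeta_3 .
\]
In the flat picture $dR(N_r^-)=\partial_{x_r}$, so that
\begin{equation}\label{symbol}
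D_\psi=\sum_{j=0}^2\Rest_{x_3=0}\circ\,\psi_j\big|_{(w,\bw,t)=(2\partial_{\bz},\,2\partial_z,\,\partial_{x_3})}\otimes u_j^\vee .
\end{equation}

\section{Step 1: Finding the equations}\label{sec-step1}
Let $\vartheta_w=w\partial_w$, define $\vartheta_{\bw}$ and $\vartheta_t$ similarly, and let $E$ be their sum. A bar over a polynomial or operator means that $w$ and $\bw$ are exchanged; scalars are not conjugated. Set
\begin{equation}\label{defL}
L_\mu=4(\mu+\vartheta_w+\vartheta_t)\partial_w-\bw\,\partial_t^2,
\qquad
\psi^*=(\bar\psi_2,-\bar\psi_1,\bar\psi_0).
\end{equation}

\begin{prop}\label{equations}
The elements $K=N_1^+-iN_2^+$ and $\bK=N_1^++iN_2^+$ act on $\cM_\lambda$ by
\begin{align}
(K\psi)_j&=L_{\lambda+1-j}\,\psi_j-2j\,\partial_t\psi_{j-1},\label{K}\\
(\bK\psi)_j&=\bL_{\lambda-1+j}\,\psi_j+2(2-j)\,\partial_t\psi_{j+1}\qquad(j=0,1,2),\label{Kbar}
\end{align}
and $\bK(\psi^*)=(K\psi)^*$. The map \eqref{symbol} identifies \eqref{space} with the space $\Sol(\lambda,\nu,m)$ of triples $\psi$ such that $K\psi=\bK\psi=0$ and every monomial $w^p\bw^qt^k$ of $\psi_j$ satisfies
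\begin{equation}\label{type}
p+q+k=\nu-\lambda,\qquad p-q=m-1+j .
\end{equation}
\end{prop}

\begin{proof}
Write $\partial_s=\partial/\partial\zeta_s$ and $\Delta=\sum\partial_s^2=4\partial_w\partial_{\bw}+\partial_t^2$. Moving $N_r^+$ to the right of a polynomial $h(\zeta)$ gives
\[
N_r^+(h\otimes v)=\sum_s\partial_sh\otimes[N_r^+,N_s^-]v+\frac12\sum_{s,s'}\bigl[[N_r^+,N_s^-],N_{s'}^-\bigr]\,\partial_s\partial_{s'}h\otimes v .
\]
By \eqref{brackets}, this says that
\begin{equation}\label{action}
(N_r^+\psi)(u)=\bigl(2(\lambda+E)\partial_r-\zeta_r\Delta\bigr)\psi(u)-2\sum_s\partial_s\psi(X_{rs}u).
\end{equation}
Here $X_{rs}u=\langle u,e_r\rangle e_s-\langle u,e_s\rangle e_r$, for the standard bilinear form on $\C^3$. Hence
\[
(K\psi)(u)=L_\lambda\psi(u)+2\partial_u\psi_0-2\langle u,u_0\rangle\dv\psi,
\]
where $\partial_u$ is the derivative along $u$ and $\dv\psi=\sum_s\partial_s\psi(e_s)=\partial_{\bw}\psi_0-\partial_t\psi_1-\partial_w\psi_2$. For $u=u_0,u_1,u_2$ we have $\partial_u=2\partial_w,\,-\partial_t,\,-2\partial_{\bw}$ and $\langle u,u_0\rangle=0,\,0,\,-2$. This yields \eqref{K}.

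The reflection $e_2\mapsto-e_2$, $\zeta_2\mapsto-\zeta_2$ sends $\psi$ to $-\psi^*$. By \eqref{action}, it commutes with $N_1^+$ and anticommutes with $N_2^+$. So $\bK(\psi^*)=(K\psi)^*$, which gives \eqref{Kbar}.

Finally, $H$ and $X_{12}$ act on $w^p\bw^qt^k\otimes u_j^\vee$ by $-(\lambda+p+q+k)$ and $-i(p-q+1-j)$. The last assertion thus follows from Theorem \ref{duality}.
\end{proof}

We also use the notation $\Sol(\lambda,\nu,m)$ for $m=0$.

\section{Step 2: Solving the equations}

\subsection{Description of $\Sol(\lambda,\nu,m)$ for $m\geq1$}
From now on $a=\nu-\lambda$, and $J^\mu_\ell$ stands for $J^\mu_\ell(w\bw,t)$. The next two theorems are proved in Sections \ref{sec-bound} and \ref{sec-constr}.

\begin{thm}[\textbf{Bounding the solutions}]\label{bound}
Let $m\geq1$. Then $\Sol(\lambda,\nu,m)$ has dimension at most one, and it is zero unless condition \textup{(iii)} of Theorem \ref{main1} holds.
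\end{thm}

\begin{thm}[\textbf{Constructing the solutions}]\label{constr}
Let $m\geq1$ and assume \textup{(iii)}. Then $\Sol(\lambda,\nu,m)$ contains the following non-zero triple.
\begin{enumerate}
\item[\textup{(a)}] If $a=m-1$: $(w^{m-1},0,0)$.
\item[\textup{(b)}] If $m=1$ and $a\geq1$:
\[
\Bigl(\bigl(\lambda+[\tfrac{a-1}{2}]\bigr)J^\lambda_a,\ \ \gamma(\lambda-1,a)\,wJ^\lambda_{a-1},\ \ w^2J^\lambda_{a-2}\Bigr).
\]
\item[\textup{(c)}] If $m>1$ and $\ell=a-m\geq0$:
\[
\Bigl(AB\,\bw^\nu w^{m+\nu-1}J^\lambda_{\ell+1-2\nu},\ \ w^m\bigl(B\,tJ^\lambda_{\ell-1}-CJ^{\lambda-1}_\ell\bigr),\ \ B\,w^{m+1}J^\lambda_{\ell-1}\Bigr).
\]
\end{enumerate}
\end{thm}

\subsection{Proof of Theorems \ref{main1} and \ref{main2} for $m\geq1$}
Condition (iii) implies $a\geq m-1$, so (a)--(c) cover all cases. Proposition \ref{equations} and Theorems \ref{bound} and \ref{constr} therefore give Theorem \ref{main1}. The substitution \eqref{symbol} turns (a), (b), (c) into the operators \eqref{op0}, \eqref{op1}, \eqref{op2}, multiplied by $2^{m-1}$, $1$, $2^m$ respectively. This gives Theorem \ref{main2}.\qed

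\section{Proof of Theorem \ref{bound}}\label{sec-bound}

\subsection{The case $m>1$}
Let $0\neq\psi\in\Sol(\lambda,\nu,m)$. Among the monomials of its three entries, choose one with the highest power of $t$, say $w^p\bw^qt^k$ in $\psi_j$. In \eqref{K} and \eqref{Kbar}, the terms with $\partial_t^2\psi_j$ or $\partial_t\psi_{j\pm1}$ have degree less than $k$ in $t$. The coefficients of $t^k$ therefore give
\[
p\,(\lambda+k+p-j)=0,\qquad q\,(\lambda+k+q+j-2)=0 .
\]
By \eqref{type} we have $p\geq m-1>0$, so the first bracket vanishes. The two brackets differ by $m+1-j>0$, so $q=0$. Using \eqref{type} again, we obtain
\[
p=m-1+j,\qquad k=1-m-\lambda,\qquad\nu=\lambda+p+k=j .
\]
Thus $\lambda\in\Z_{\leq1-m}$ and $\nu\in\{0,1,2\}$. Moreover, the coefficient of $w^{m+\nu-1}t^{1-m-\lambda}$ in $\psi_\nu$ is non-zero for every non-zero solution $\psi$. Hence the dimension is at most one.\qed

\begin{rem}
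Only the $SO(2)$-weights $1-j$ of the fibre matter here, since the term $s=3$ in \eqref{action} lowers the degree in $t$. For the bundle of rank $2N+1$ and $m>N$, the same lines apply with $1-N\leq j\leq1+N$. They prove the necessity and uniqueness assertions of \cite[Thm.~1.3]{PV3}.
\end{rem}

\subsection{The case $m=1$}
Let $\psi\in\Sol(\lambda,\nu,1)$. By \eqref{type} we may assume $a\in\N$, and $\psi_j\in w^j\,\C[w\bw,t]$. If $a=0$, then $\psi=(c,0,0)$. If $a=1$, then $\psi=(ct,c'w,0)$, and $(K\psi)_1=0$ gives $c=2\lambda c'$.

Let $a\geq2$, and write $\psi_2=\sum_qc_q\,w^{q+2}\bw^qt^{a-2-2q}$. The equation $(\bK\psi)_2=0$ gives
\[
k(k-1)\,c_q=4(q+1)(\lambda+q+k-1)\,c_{q+1}\qquad\text{whenever }k=a-2-2q\geq2 .
\]
So $\psi_2$ is determined by its last coefficient, and it suffices to show that $\psi_2=0$ forces $\psi=0$.

Suppose $\psi_2=0$. Then $(K\psi)_2=0$ gives $\partial_t\psi_1=0$, so $(\bK\psi)_0=0$ reads $\bL_{\lambda-1}\psi_0=0$. As $\bar\psi_0=\psi_0$, this means $L_{\lambda-1}\psi_0=0$. We also have $L_{\lambda+1}\psi_0=(K\psi)_0=0$. Subtracting gives $\partial_w\psi_0=0$, and then $\partial_t^2\psi_0=0$. The first equation makes $\psi_0$ a multiple of $t^a$, and the second makes it zero. If now $\psi_1\neq0$, it is a multiple of $w^{q+1}\bw^q$ with $q\geq1$. The equations $L_\lambda\psi_1=\bL_\lambda\psi_1=0$ then give $\lambda+q=\lambda+q-1=0$, which is impossible.\qed

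\section{Proof of Theorem \ref{constr}}\label{sec-constr}
The operator $L_\mu$ commutes with $\bw$, and $\bL_\mu$ commutes with $w$. The Leibniz rule gives the operator identities
\begin{equation}\label{comm}
[L_\mu,w^n]=4n\,w^{n-1}(\mu+n-1+2\vartheta_w+\vartheta_t),\qquad
L_\mu\,t=t\,L_{\mu+1}-2\bw\,\partial_t .
\end{equation}

\subsection{Three generating series}
In the ring of formal power series in $w,\bw,t$, put
\[
Q=1-2t-w\bw,\qquad F=Q^{-\lambda},\qquad\Ft=\frac{Q^{1-\lambda}}{2(\lambda-1)},
\]
so that $\partial_t\Ft=F$. Wherever $\Ft$ occurs we assume $\lambda\neq1$; we shall need it only for $\lambda\leq-1$. Define
\[
\Phi^{0}=(F,\,wF,\,w^2F),\qquad
\Phi^{1}=\bigl(-\bw F,\ tF+(\lambda-2)\Ft,\ wF\bigr),\qquad
\Phi^{2}=(\bw^2F,\,-\bw F,\,F).
\]
We denote the homogeneous parts of degree $b$ by $F_b$, $\Ft_b$ and $\Phi^d[b]$. They are zero for $b<0$.

\begin{lemma}\label{series}
For $d\in\{0,1,2\}$ and $b\in\N$ we have $\Phi^d[b]\in\Sol(\lambda,\lambda+b,1-d)$.
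\end{lemma}

\begin{proof}
Condition \eqref{type} is clear. Since $K$ and $\bK$ are homogeneous of degree $-1$, it suffices to show that they annihilate $\Phi^d$. By \eqref{Qid} in the appendix, $L_{\lambda+1}F=\bL_{\lambda+1}F=L_\lambda\Ft=0$. In particular,
\[
L_{\lambda+1-c}F=-4c\,\partial_wF,\qquad\bL_{\lambda+1-c}F=-4c\,\partial_{\bw}F\qquad(c\in\C).
\]
With \eqref{comm} and the first-order identities in \eqref{Qid}, we get
\begin{align*}
L_{\lambda+1-j}(w^jF)&=4j\,w^{j-1}(\lambda+\vartheta_w+\vartheta_t)F=2j\,w^{j-1}\partial_tF,\\
\bL_{\lambda-1+j}(w^jF)&=-4(2-j)\,w^j\partial_{\bw}F=-2(2-j)\,w^{j+1}\partial_tF .
\end{align*}
Thus $K\Phi^0=\bK\Phi^0=0$. In the same way,
\begin{gather*}
L_{\lambda+1}(\bw F)=0,\qquad L_\lambda\bigl(tF+(\lambda-2)\Ft\bigr)=-2\bw\,\partial_tF,\\
L_{\lambda-1}(wF)=4(\lambda-1+\vartheta_t)F=4\,\partial_t\bigl(tF+(\lambda-2)\Ft\bigr).
\end{gather*}
Thus $K\Phi^1=0$. The remaining equations follow from $(\Phi^1)^*=-\Phi^1$ and $\Phi^2=(\Phi^0)^*$.
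\end{proof}

The next lemma provides the second arrow in \eqref{factor}.

\begin{lemma}\label{bol}
If $m,\nu\in\Z$ and $n=m+\nu-1\geq0$, then $w^n\Sol(\lambda,1-m,1-\nu)\subset\Sol(\lambda,\nu,m)$.
\end{lemma}

\begin{proof}
Let $\varphi\in\Sol(\lambda,1-m,1-\nu)$. The monomials $w^p\bw^qt^k$ of $\varphi_j$ satisfy $p+q+k=1-m-\lambda$ and $p-q=j-\nu$. Hence $w^n\varphi$ satisfies \eqref{type}. Adding the two relations gives $2p+k=j-\lambda-n$, so $[L_{\lambda+1-j},w^n]\varphi_j=0$ by \eqref{comm}. Therefore $K(w^n\varphi)=w^nK\varphi=0$. Also $\bK(w^n\varphi)=0$, because $\bK$ commutes with $w$.
\end{proof}

These two lemmas produce all the solutions. It remains to normalize them, using the expansion \eqref{Qexp} in the form
\begin{equation}\label{FJ}
F_b=(\lambda)_{[\frac{b+1}{2}]}\,J^\lambda_b,\qquad
\Ft_b=\frac{(\lambda-1)_{[\frac{b+1}{2}]}}{2(\lambda-1)}\,J^{\lambda-1}_b\qquad(b\in\N).
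\end{equation}

\subsection{The case $m=1$}
By Lemma \ref{series}, $\Phi^0[a]=(F_a,wF_{a-1},w^2F_{a-2})$ lies in $\Sol(\lambda,\nu,1)$. For $a=0$ it is the triple (a). For $a\geq1$ it is $(\lambda)_{[(a-1)/2]}$ times the triple (b), by \eqref{FJ}. For fixed $a$, both (b) and the operators $K,\bK$ are polynomial in $\lambda$, so (b) is a solution for every $\lambda$. Its last entry is non-zero if $a\geq2$, and its middle entry is $w$ if $a=1$.\qed

\subsection{The case $m>1$}
By (iii), $b=1-m-\lambda$ lies in $\N$ and $\nu\in\{0,1,2\}$. Lemmas \ref{series} and \ref{bol} give
\[
\psi=w^{m+\nu-1}\,\Phi^\nu[b]\in\Sol(\lambda,\nu,m).
\]
Put $\ell=a-m=b+\nu-1$. If $\ell=-1$, then $b=\nu=0$ and $\psi$ is the triple (a). Let $\ell\geq0$. By definition,
\[
\psi=\bigl((-\bw)^\nu w^{m+\nu-1}F_{\ell+1-2\nu},\ \ w^mR,\ \ w^{m+1}F_{\ell-1}\bigr),
\]
where $R$ is given in the following table, along with the values of $C$ and $A$:
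\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\nu&R&C&A\\\hline
0&F_\ell&\ell+2\lambda-2&\lambda+[\ell/2]\\
1&tF_{\ell-1}+(\lambda-2)\Ft_\ell&\lambda-2&-1\\
2&-w\bw F_{\ell-2}&-\ell&(\lambda+[\ell/2]-1)^{-1}
\end{array}
\]
The chain rule gives $E\Ft=(t+w\bw)F$. Adding $(2\lambda-2)\Ft=QF$ gives $(E+2\lambda-2)\Ft=(1-t)F$. The parts of degree $\ell$ of these two identities show that, in every row,
\[
R=tF_{\ell-1}+C\Ft_\ell .
\]

Since $\ell\leq-\lambda$ and $\lambda<0$, we have $\lambda+\ell/2<0$. So $A$ is well defined, and $B$ and $\kappa=(\lambda)_{[\ell/2]}/B$ are non-zero. From \eqref{FJ}, the last column of the table, and the relation $(\lambda-1)\,(\lambda)_{[\ell/2]}=\gamma(\lambda-1,\ell)\,(\lambda-1)_{[(\ell+1)/2]}$, we obtain
\[
F_{\ell-1}=\kappa B\,J^\lambda_{\ell-1},\qquad
(-1)^\nu F_{\ell+1-2\nu}=\kappa AB\,J^\lambda_{\ell+1-2\nu},\qquad
\Ft_\ell=-\kappa\,J^{\lambda-1}_\ell .
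\]
(When an index is negative, both sides are zero.) Hence $\psi/\kappa$ is the triple (c). Its last entry is non-zero if $\ell\geq1$. If $\ell=0$, then $\nu\leq1$, so $C<0$ and the middle entry $-Cw^m$ is non-zero.\qed

\section{The case $m\leq-1$}
By Proposition \ref{equations}, the involution $\psi\mapsto\psi^*$ interchanges the kernels of $K$ and $\bK$. It also replaces $m$ by $-m$ in \eqref{type}. It is therefore an isomorphism from $\Sol(\lambda,\nu,m)$ onto $\Sol(\lambda,\nu,-m)$. Under \eqref{symbol} it becomes the substitution in the last item of Theorem \ref{main2}. This completes the proof of Theorems \ref{main1} and \ref{main2}.\qed

\section{Appendix: Gegenbauer polynomials}
We have used only the classical generating function, in the following form.

\begin{lemma}
For $Q=1-2t-w\bw$ and $\mu\in\C$,
\begin{gather}
Q^{-\mu}=\sum_{\ell\geq0}(\mu)_{[\frac{\ell+1}{2}]}\,J^\mu_\ell(w\bw,t),\label{Qexp}\\
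2\partial_{\bw}Q^{-\mu}=w\,\partial_tQ^{-\mu},\qquad
2(\mu+\vartheta_w+\vartheta_t)Q^{-\mu}=\partial_tQ^{-\mu},\qquad
L_{\mu+1}Q^{-\mu}=0.\label{Qid}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{Qexp}, expand $Q^{-\mu}=\sum_n\frac{(\mu)_n}{n!}(2t+w\bw)^n$ and compare with \eqref{defJ}. The derivatives of $Q^{-\mu}$ in $w,\bw,t$ are $\mu Q^{-\mu-1}$ times $\bw,w,2$ respectively. Since $(\vartheta_w+\vartheta_t)Q=Q-1$, we also have $(\mu+\vartheta_w+\vartheta_t)Q^{-\mu}=\mu Q^{-\mu-1}$. This proves the first two identities in \eqref{Qid}. The same formula with $\mu+1$ in place of $\mu$ gives
\[
L_{\mu+1}Q^{-\mu}=4\mu\bw\,(\mu+1+\vartheta_w+\vartheta_t)Q^{-\mu-1}-4\mu(\mu+1)\bw\,Q^{-\mu-2}=0.\qedhere
\]
\end{proof}

\end{document}
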